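\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\let\phi=\varphi
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\IP{{\mathbb P}}
\def\Po{{\mathtt P}_{\omega}}
\def\P{{\mathbf P}}
\def\E{{\mathbf E}}
\def\cC{{\mathcal C}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]

\title{Spiders with arbitrarily many legs\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random walks moving in the same i.i.d.\ environment on $\Z$ are tied together by ropes. The walks, or legs, are indexed by $\Z^n$ or by a discrete torus. Gallesco, M\"uller, Popov and Vachkovskaia showed that a spider with finitely many legs has zero speed once their number exceeds the exponent $\kappa$ of the environment. We determine how far the spider moves, uniformly in the number of legs, which may be infinite. In the transient nestling case, the logarithm of the displacement is asymptotic to an explicit variational expression. For the spider indexed by $\Z^n$, in every dimension $n$, the displacement is almost surely $\exp\{(c_n+o(1))(\ln t)^{1/(n+1)}\}$ with an explicit constant $c_n$. In the recurrent case, Sinai's scale $(\ln t)^2$ becomes $(\ln t)^{2/(2n+1)}$.
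\end{abstract}

\section{Introduction and results}

Consider first a necklace of $N$ particles on $\Z$, each tied to the next by a rope of length $s\geq1$. The particles perform random walks in the same random environment, and a jump which would overstretch a rope is cancelled. A long necklace is hard to pull over a hill of the environment, since every particle has to climb. But the particles need not climb together: a few of them may get over first and drag the others behind. The purpose of this paper is to find the outcome of this competition, for necklaces of any length and for their analogues in higher dimension.

More generally, fix integers $n,s\geq1$ and let $N\in\{1,2,\dots,\infty\}$. The \emph{body} of the spider is the graph $G=(\Z/N\Z)^n$, with $G=\Z^n$ if $N=\infty$. When $n\geq2$ and $1<N<\infty$, we take $N$ even. The vertices of $G$ are the \emph{legs}, $o$ is the origin and $d$ is the graph distance. A \emph{configuration} is a function $h:G\to\Z$ with $|h_v-h_{v'}|\leq s$ for all neighbours $v,v'$. Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ with law $\P$ and expectation $\E$. A leg at $x$ jumps to $x+1$ at rate $\omega_x$ and to $x-1$ at rate $1-\omega_x$, provided that the result is a configuration. This defines the spider $S(t)=(S_v(t))_{v\in G}$, which we start from $S(0)\equiv0$. We write $\Po$ for its quenched law and $\IP$ for its annealed law. For $N=\infty$, it is an $n$-dimensional interface moving through a layered random medium.

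Spiders come from the modelling of molecular walkers; see Antal, Krapivsky and Mallick~\cite{AKM} and Gallesco, M\"uller and Popov~\cite{GMP}. Put $\rho_x=(1-\omega_x)/\omega_x$. A single walk moves on the scale $(\ln t)^2$ in the recurrent case, by Sinai~\cite{Sinai}. In the transient nestling case it moves on the scale $t^{(\kappa\wedge1)+o(1)}$, where $\E[\rho_0^\kappa]=1$, by Kesten, Kozlov and Spitzer~\cite{KKS}. Gallesco, M\"uller, Popov and Vachkovskaia~\cite{GMPV} treated a fixed finite number of legs under general restriction rules. They proved that the speed is positive if $\kappa$ is larger than the number of legs and zero if it is smaller. Such a spider is a walk on a strip of fixed width, a setting studied in \cite{BG,DG}. This point of view is lost when the number of legs is infinite or grows with $t$, because the spider is then larger than the traps that it meets. Long strings of particles with exclusion were studied at a phenomenological level by Juh\'asz~\cite{J}. We know of no earlier theorem on the displacement of the present model with an unbounded number of legs.

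We always assume (i), and one of (ii), (iii):
\begin{itemize}
\item[(i)] $\P[\delta\leq\omega_0\leq1-\delta]=1$ for some $\delta>0$;
\item[(ii)] $\E[\ln\rho_0]<0$ and $\P[\rho_0>1]>0$;
\item[(iii)] $\E[\ln\rho_0]=0$ and $\P[\rho_0\neq1]>0$.
\end{itemize}
Under (ii), the convex function $\Lambda(\lambda)=\ln\E[\rho_0^\lambda]$ has a unique positive zero $\kappa$ and is negative on $(0,\kappa)$. Let $b(r)$ be the number of legs in a ball $B(v,r)$ of $G$. Define
\begin{equation}\label{Phi}
\Phi_N(y)=\min_{r\in\{0,1,\dots\}}\Big\{\frac{\kappa y}{b(r)}-s\sum_{j=0}^r\Lambda\Big(\kappa\frac{b(j)}{b(r)}\Big)\Big\}
\end{equation}
and
\begin{equation}\label{Psi}
u=\ln t+n\ln(N\wedge t),\qquad \Psi_N(t)=\min\{\ln t,\ \Phi_N(u)\}.
\end{equation}
Our main result is the following.

\begin{theo}\label{main}
Assume (i) and (ii). For every $\eps\in(0,1)$ there are $c>0$ and $t_0$ such that, for all $t\geq t_0$ and all $N\leq\infty$,
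\[
\IP\Big[e^{(1-\eps)\Psi_N(t)}\leq S_o(t')\leq e^{(1+\eps)\Psi_N(t)}\ \text{for all }t'\in[t,2t]\Big]\geq1-e^{-c\Psi_N(t)}.
\]
Moreover, $\Psi_N(t)\geq c(\ln t)^{1/(n+1)}$.
\end{theo}

\begin{cor}\label{coro}
Assume (i) and (ii). If $G$ is finite and fixed, then $\IP$-a.s.\ $\ln S_o(t)/\ln t\to\min\{1,\kappa/|G|\}$. If $G=\Z^n$, then $\IP$-a.s.
\[
\lim_{t\to\infty}\frac{\ln S_o(t)}{(\ln t)^{1/(n+1)}}=c_n:=(n+1)\Big[(n+1)!\,\kappa\Big(\frac{sJ_n}{2n}\Big)^n\Big]^{1/(n+1)},
\]
where $J_n=-\int_0^1\Lambda(\kappa y^n)\,dy$.
\end{cor}

Thus the infinite spider escapes more slowly than every power of $t$ and faster than every power of $\ln t$. For the infinite necklace,
\[
c_1=2\Big(s\int_0^\kappa|\Lambda(\lambda)|\,d\lambda\Big)^{1/2}.
\]
The length of the rope, which plays no role in the criterion of~\cite{GMPV}, now appears at leading order. Also, the displacement at a given time is not monotone in the number of legs. If $N\geq\ln t$ and $N=t^{a+o(1)}$ with $a\in[0,1]$, Theorem~\ref{main} gives, in probability, the limit $c_n\big(\frac{1+na}{1+n}\big)^{1/(n+1)}$, which increases with~$a$.

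The same estimates give the order of the displacement in the recurrent case. We do not obtain a limit law there.

\begin{theo}\label{rec}
Assume (i) and (iii), and let
\[
\sigma_N(t)=\max\big\{N^{-2n}(\ln t)^2,\ (\ln t)^{2/(2n+1)}\big\}.
\]
Then
\[
\lim_{A\to\infty}\liminf_{t\to\infty}\inf_{N\leq\infty}\IP\Big[A^{-1}\sigma_N(t)\leq\max_{t'\leq t}|S_o(t')|\leq A\sigma_N(t)\Big]=1.
\]
\end{theo}

Formulas \eqref{Phi} and \eqref{Psi} have the following meaning. The spider crosses a hill by pushing a cone of legs over it, and hills for which this costs energy $y$ occur about once every $e^{\Phi_N(y)}$ sites. The cone may be created at any time before $t$ and anywhere within distance $t$ of $o$, so that there are $e^u$ opportunities. This is the mechanism of nucleation and growth, established for the kinetic Ising model by Dehghanpour and Schonmann~\cite{DS}, Schonmann and Shlosman~\cite{SS}, and Cerf and Manzo~\cite{CM}. For $G=\Z$, the energy of a cone is essentially a multiple of the area under the hill, and $c_1$ agrees with the tail of the excursion area found by Perfilev and Wachtel~\cite{PW}.

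The main difficulty is that our energy landscape is random, with many intermediate metastable states which we cannot list. Propositions \ref{spread} and \ref{nucl} avoid the need for a list: \emph{every} long-lived local configuration spreads through the body at speed $t^{-o(1)}$, whatever its shape or its energy.

\section{Notations and auxiliary results}

The letters $c,C$ denote positive constants which may change from line to line, while $K_1,K_2,\dots$ are fixed. They may depend on $n$, $s$ and $\P$, but not on $N$ or $t$. The symbols $\asymp$, $O(\cdot)$, $o(\cdot)$ and the words ``for large $t$'' are uniform in $N$. A quantity is \emph{negligible} if it is $o(t^{-a})$ for every $a$. The potential $V$ is defined by $V(0)=0$ and $V(x+1)-V(x)=\ln\rho_x$; its increments are bounded. Only condition (i) is used in this section.

\subsection{Reversible measure and monotonicity}\label{basic}

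Give each leg two Poisson clocks of rate one, whose rings carry independent uniform marks in $[0,1]$. When its first clock rings, a leg at $x$ attempts to jump up, that is to $x+1$, if the mark is at most $\omega_x$. When its second clock rings, it attempts to jump down if the mark is at most $1-\omega_x$.

Influence travels a distance $m$ in $G$ within time $2t$ only along a chain of $m$ neighbouring legs which ring in succession. Such a chain ends at $o$ with probability at most $(8nt)^m/m!$. This constructs the infinite spider. It also shows that, for the study of $S_o$ on $[0,2t]$, a body of side larger than $2\lceil t\ln t\rceil$ may be replaced by the torus of that side, with negligible error. Hence we assume from now on that
\begin{equation}\label{red}
N\leq2\lceil t\ln t\rceil .
\end{equation}

The spider is reversible with respect to $\pi(h)=\prod_v e^{-V(h_v)}/(1-\omega_{h_v})$. Its \emph{energy} is $H(h)=\sum_vV(h_v)$. If $h$ and $h'$ agree outside $D\subset G$, then
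\begin{equation}\label{gibbs}
\pi(h)/\pi(h')\leq\delta^{-|D|}e^{H(h')-H(h)}.
\end{equation}

We shall often impose a constant \emph{floor} or a \emph{ceiling} $g:G\to\Z$, by cancelling the jumps that go below the floor or above the ceiling. This preserves reversibility. Two such processes driven by the same clocks remain ordered if their floors, ceilings and initial states are ordered. Indeed, at a leg where they agree, an up jump allowed for the lower process is allowed for the upper one, and a down jump allowed for the upper process is allowed for the lower one.

If $\phi\leq\chi$ are configurations, one can go from $\phi$ to $\chi$ by up jumps: always raise a lowest leg among those which are still below $\chi$. Passing through $\phi\vee\phi'$, we get the following fact.
\begin{itemize}
\item[($*$)] If $\phi$ and $\phi'$ agree outside $D$ and $\|\phi-\phi'\|_\infty\leq s$, they are joined by a path of jumps along which $H\leq H(\phi)+C|D|$. The path respects every floor and ceiling that $\phi$ and $\phi'$ respect.
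\end{itemize}

\subsection{Geometry of the body}

We have $b(r)\asymp((r+1)\wedge N)^n$, and so $b(2r)\leq Cb(r)$. Put $b(r)=0$ for $r<0$, and
\[
b_k=b(\lfloor k/s\rfloor).
\]
Let $A^{+j}$ be the set of legs within distance $j$ of $A$. For $r,j\geq0$,
\begin{equation}\label{iso}
|A|\geq b(r)\quad\Longrightarrow\quad|A^{+j}|\geq b(r+j).
\end{equation}
This is obvious on a cycle. On even tori it is the isoperimetric inequality of Bollob\'as and Leader~\cite{BL}, which is the only reason for our parity assumption. We also need the consequence
\begin{equation}\label{ratio}
|A|\leq b(r)\quad\Longrightarrow\quad|A^{+j}|\geq|A|\,\frac{b(r+j-1)}{b(r)}.
\end{equation}
To prove it, suppose that $A\neq\emptyset$ and $j\geq1$, and take the least $r'$ with $|A|\leq b(r')$. By \eqref{iso}, $|A^{+j}|/|A|\geq b(r'+j-1)/b(r')$. The last ratio is nonincreasing in $r'$ because $b$ is log-concave. Indeed, $b$ is the convolution of $(1,1,\dots)$ with $n$ copies of the log-concave sequence of sphere sizes of a cycle.

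\subsection{Probability of escape from a trap}

\begin{prop}\label{trap}
There is $K_1$ with the following property. Let $w$ be a positive multiple of $4s$, and let $L\geq1$, $\Delta\geq1$ and $\mu\geq K_1\Delta/w$. Let $\mu_0\leq\dots\leq\mu_{L-1}$ be such that $\mu_{L-1}>0$ and $\mu_k$ depends only on $\lfloor k/s\rfloor$. Let $U$ be the function on $\{0,\dots,w+L\}$ with $U(0)=0$ and successive increments
\[
\underbrace{\mu,\dots,\mu}_{w},\ \mu_{L-1},\dots,\mu_0 .
\]
Suppose that, for some $x\geq0$,
\begin{equation}\label{shape}
|V(x+j)-V(x)-U(j)|\leq\Delta\qquad\text{for }0\leq j\leq w+L.
\end{equation}
Then, for $T\geq1$,
\[
\Po[\text{some leg reaches $x+w+L$ by time $T$}]\leq T|G|e^{-\Gamma},
\]
where $\Gamma=\sum_{k<L}\mu_kb_k-K_1b_L\max_k|\mu_k|$. The mirror statement holds for escape to the left.
\end{prop}

\begin{proof}
The proof uses only monotonicity, \eqref{gibbs} and the bound $1$ on the rates, so it applies in both directions. We may assume that $\Gamma>0$. Measure heights from $x$, and put a floor at height $0$.

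Let $k_*=sr_*$ be the least $k$ with $\mu_k>0$. Put $m=b(r_*)$ and $x_*=w+L-k_*>w$. For a configuration $h\geq0$, link two legs of $\{h\geq w\}$ when their distance is at most $2w/s$, and call the resulting components \emph{clusters}. Let $\cR$ be the set of $h\geq0$ in which every cluster has fewer than $m$ legs of height at least $x_*$. The set $\cR$ is decreasing. Every $h\in\cR$ satisfies $h<w+L$, since $h_v\geq w+L$ forces $h\geq x_*$ on $B(v,r_*)$.

The spider lies below the process with floor $0$ started from $\pi(\cdot\mid\cR)$. Until it leaves $\cR$, the latter agrees with the stationary process confined to $\cR$. Let $\partial_v$ be the set of $h'\notin\cR$ obtained from some $h\in\cR$ by an up jump of $v$. By reversibility, the probability to be bounded is at most $T\sum_v\pi(\partial_v)/\pi(\cR)$. So it suffices to prove that
\begin{equation}\label{goal}
\pi(\partial_v)\leq e^{-\Gamma}\pi(\cR).
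\end{equation}
Fix such $h$ and $h'$. Then $h'\leq w+L$ and $h'_v\in\{w,x_*\}$. The cluster $W$ of $v$ in $h'$ has at least $m$ legs of height at least $x_*$.

\emph{Step 1: the energy above height $w$.} Let $P\subset W$ be a connected component of $\{h'>w\}$. Put $A_k=\{z\in P:h'_z\geq w+L-k\}$ and $a=|A_{k_*}|$. Since $P$ lies in a single cluster of $h$, we have $a\leq m$ and $|A_{k_*-1}|<m$. Also, $A_k^{+j}\subset A_{k+sj}$ whenever $k+sj<L$.

For $k_*\leq k<L$, apply \eqref{ratio} to $A_{k_*}$ with $r=r_*$ and $j=\lfloor k/s\rfloor-r_*$. This gives $|A_k|\geq(a/m)b_{k-s}$. For $k<k_*$, let $i=\lfloor k/s\rfloor$ and $j=r_*-i-1$. Then $A_k^{+j}\subset A_{k_*-1}$, so $|A_k|<b(i+1)$ by \eqref{iso}. Now \eqref{ratio} with $r=i+2$ gives $|A_k|\leq(a/m)b_{k+2s}$. We have $\mu_k>0$ in the first case and $\mu_k\leq0$ in the second. Moreover, $\sum_{k<L}(b_{k+2s}-b_{k-s})\leq Cb_L$. Hence, if $K_1$ is large,
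\[
\sum_{z\in P}\big(U(h'_z)-U(w)\big)=\sum_{k<L}\mu_k|A_k|\geq\frac am\,\Gamma .
\]
Summing over the components $P$ gives
\begin{equation}\label{above}
\sum_{z\in W}\big(U(h'_z)-U(w)\big)\geq\Gamma .
\end{equation}

\emph{Step 2: removal of the cluster.} Let $D=W^{+w/s}$, which is connected, and define the configuration $h''_z=h'_z\wedge s\,d(z,W)$. We have $h'<w$ on $D\setminus W$. A geodesic from $z\notin D$ to $W$ contains a leg at distance exactly $w/s$ from $W$, so $h'_z<s\,d(z,W)$. Thus $h''=h'$ outside $D$. Since $h''_v=0$, we also have $h''\leq h$, and so $h''\in\cR$.

On $D$ we have $h''\leq h'\wedge w$. On $W^{+w/(4s)}$ the difference of these two functions is at least $w/2$. Furthermore, $|D|\leq C|W^{+w/(4s)}|$. To see this, take a maximal subset of $W$ with mutual distances greater than $w/(2s)$. The balls of radius $w/(4s)$ around its points are disjoint, and those of radius $3w/(2s)$ cover $D$. Together with \eqref{shape} and \eqref{above}, this gives
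\[
H(h')-H(h'')\geq\Gamma+(c\mu w-2\Delta)|D|.
\]
Given $h''$, $v$ and $|D|=j$, there are at most $C^j$ choices for $D$. There are then at most $2(2s+1)^j$ choices for $h'$, as one sees by following a spanning tree of $D$. By \eqref{gibbs},
\[
\pi(\partial_v)\leq e^{-\Gamma}\pi(\cR)\sum_{j\geq1}\big(Ce^{-(cK_1-2)\Delta}\big)^j .
\]
This proves \eqref{goal} when $K_1$ is large.
\end{proof}

\subsection{Upper bound on the time of confinement}\label{conf}

In this subsection the floor is at $0$. For a ceiling $g\geq0$, let $\Omega_g$ be the set of configurations $\phi$ with $0\leq\phi\leq g$. We call the process on $\Omega_g$ the \emph{$g$-process}. We begin with a standard bound.

\begin{prop}\label{hit}
Let $g$ vanish outside $Q$, and let $\cC\subset\Omega_g$. Suppose that every $\phi\in\Omega_g$ is joined to $\cC$ by a path in $\Omega_g$ along which $H\leq H(\phi)+\Gamma$. Then, from every initial state, the mean hitting time of $\cC$ is at most $|\Omega_g|^2\delta^{-|Q|-1}e^{\Gamma}$.
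\end{prop}

\begin{proof}
The mean time spent at $\phi$ before hitting $\cC$ is at most $\pi(\phi)$ times the effective resistance between $\phi$ and $\cC$. We may take the path to be self-avoiding. By \eqref{gibbs}, each of its edges has resistance at most $\delta^{-|Q|-1}e^\Gamma/\pi(\phi)$. Sum over the edges and over $\phi$.
\end{proof}

We now show that a large body divides this time by the number of places where the crossing can be attempted. Let $\beta=1/(5n+5)$, and let $M\leq(\ln t)^2$ be a positive integer. Let $Q$ be either $G$ or a cube $[-R,R]^n$ with $2R+3\leq N$, and assume that
\begin{equation}\label{small}
|Q|\leq(\ln t)^{1-4\beta}.
\end{equation}
The \emph{box process} has ceiling $M\mathbf 1_Q$, and $\Omega$ denotes its state space. The \emph{layer process} $h(\cdot)$ has ceiling $M$ on all of $G$. Put
\[
Z=\big\lceil\exp\{(\ln t)^{1-3\beta}\}\big\rceil,\qquad\nu=\lceil(\ln t)^{2\beta}\rceil,\qquad Y=Z^\nu .
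\]
Throughout, $t$ is large. Since $|\Omega|\leq(M+1)(2s+1)^{|Q|}$, we have $4|\Omega|\leq Z$. Also $\delta^{-|Q|-1}\leq Z$. Note that $Y=t^{o(1)}$, while $Y^{-\nu}$ and $2^{-Y}$ are negligible.

Let $\Theta_z$ be the shift of the body by $z$. We say that $\psi\in\Omega$ is \emph{present at $z$} when the layer process satisfies $h\geq\Theta_z\psi$. From such a moment on, for any $g$ with $\psi\leq g\leq M\mathbf 1_Q$, the layer process dominates a shifted $g$-process started from $\psi$. The latter uses only the clocks in $z+Q$.

\begin{df}
A configuration $\psi\in\Omega$ is \emph{stable} if, for some ceiling $g$ with $\psi\leq g\leq M\mathbf 1_Q$, the transition function of the $g$-process satisfies $p_{Y^6}(\psi,\psi)\geq1/Z$.
\end{df}

\begin{prop}\label{spread}
Let $\psi$ be stable, and present at $z$ at time $0$.
\begin{itemize}
\item[(a)] Let $d(z,z')\leq Z$. With probability at least $3/4$, $\psi$ is present at $z'$ at some time before $Y$. With probability at least $1/(2Z)$, it is present at $z'$ at time $Y$.
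\item[(b)] Let $N\geq Y$. With probability at least $1-2/Y$, for every $z'$ and every integer $j\in[Y^{10}d(z,z'),t^2]$, $\psi$ is present at $z'$ at some integer time in $[j,j+Y^{10}]$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\tau$ be the first positive integer time at which the $g$-process started from $\psi$ is at $\psi$. We call such visits at integer times \emph{returns}. By reversibility, $p_i(\psi,\psi)$ is nonincreasing in $i$, so it is at least $1/Z$ for $i\leq Y^6$. Decomposing at the last visit gives $\sum_{i=0}^jp_i(\psi,\psi)\Po[\tau>j-i]=1$. Therefore
\begin{equation}\label{ret}
\Po[\tau>j]\leq Z/j\qquad\text{for }1\leq j\leq Y^6.
\end{equation}

(a) First let $z'$ be a neighbour of $z$. At most $s|Q|$ up jumps lead from $\Theta_z\psi$ to $\Theta_z\psi\vee\Theta_{z'}\psi$. Require the corresponding clocks to ring in the right order during a unit of time, with marks below $\delta$, and no other clock in $(z+Q)\cup(z'+Q)$ to ring. This has probability at least $e^{-4|Q|}\delta^{s|Q|}/(s|Q|)!\geq1/Z$. So whenever $\psi$ is present at $z$, it is present at $z'$ one unit of time later with conditional probability at least $1/Z$.

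Use this at the first $Z^2$ visits to $\psi$, at integer times, of the $g$-process at $z$. By \eqref{ret} with $j=Z^5$, $\psi$ is present at $z'$ at some time before $Z^7$, except with probability $Z^{-2}+e^{-Z}$. Iterating along a geodesic proves the first claim, as $Z^8\leq Y$. For the second claim, start a $g$-process from $\psi$ on arrival at $z'$, and use $p_i(\psi,\psi)\geq1/Z$.

(b) Here $Q$ is a cube. Let $e_1$ be the first coordinate vector. We say that there is a \emph{convoy} at $z$ when $\psi$ is present at all the legs
\begin{equation}\label{convoy}
z+i(2R+1)e_1,\qquad0\leq i<\nu .
\end{equation}
The corresponding translates of $Q$ are disjoint. Let $d(z,z')\leq1$.

Harris' theorem~\cite{H} says that a monotone Markov chain on a finite partially ordered set, which jumps only between comparable states, preserves positive correlations. In particular, from a deterministic initial state, increasing events at a fixed time are positively correlated. By (a), whenever $\psi$ is present at one of the legs \eqref{convoy}, there is a convoy at $z'$ exactly $Y$ units of time later with conditional probability at least $(2Z)^{-\nu}\geq Y^{-2}$. Call this an \emph{attempt}.

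Suppose that $\psi$ is present at time $0$ at $q\geq1$ of the legs \eqref{convoy}. Make attempts successively. Each one starts at the first integer time, not earlier than the end of the previous one, at which $\psi$ is present at one of those legs. The probability that $Y^3$ attempts are made and all fail is at most $e^{-Y}$.

On the other hand, the layer process dominates $q$ independent $g$-processes started from $\psi$. By \eqref{ret}, each of them makes $Y^4$ returns with gaps at most $Y^6$, except with probability $Z/Y^2\leq1/Y$. If one of them does so, then $Y^3$ attempts are completed by time $Y^{10}$. By a union bound, there is a convoy at $z'$ at an integer time in $[1,Y^{10}]$, except with probability $Y^{-q}+e^{-Y}$.

Apply this once with $q=1$ to create a convoy at $z$. For each target $z'\in G$, apply it repeatedly with $q=\nu$, first to move the convoy to $z'$ along a geodesic and then to renew it there. By \eqref{red}, the total number of these later applications is polynomial in $t$. Each of them fails with negligible probability.
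\end{proof}

\begin{prop}\label{nucl}
Let $\psi_*$ be stable. Let $\cC\subset\Omega$ be such that each of its elements dominates $\Theta_y\psi_*$ for some $y\in Q$. Let $\gamma\in[0,1]$, and let $u$ be as in \eqref{Psi}. Suppose that every $\phi\in\Omega$ is joined to $\cC$ by a path in $\Omega$ along which $H\leq H(\phi)+\gamma u$. Then, from every initial state of the layer process, $\psi_*$ is present at $o$ at some time before $t^\gamma Y^{n+16}$, with probability at least $1-2^{-Y}$.
\end{prop}

\begin{proof}
By the Markov property, it suffices to obtain probability $1/2$ within time $t^\gamma Y^{n+15}$. By Proposition~\ref{hit}, the box process hits $\cC$ in mean time at most $Z^3e^{\gamma u}$. If $N<Y$, then $e^{\gamma u}\leq t^\gamma Y^n$, and Markov's inequality together with Proposition~\ref{spread}(a) gives the result. So let $N\geq Y$.

\emph{Step 1: a chain of stable configurations.} Let $\cS$ be the set of $\psi\in\Omega$ for which the box process has $p_{Y^6}(\psi,\psi)\geq1/Z$. Its elements are stable. At the times $1,\dots,ZY^6$, the box process visits a given state outside $\cS$ at most $2Y^6$ times on average. As $4|\Omega|\leq Z$, it is in $\cS$ at one of these times with probability at least $1/2$. Hence, from any state, it is in $\cS$ at an integer time in $[1,Y^{10}]$, except with probability $2^{-Y}$.

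Write $\psi\to\psi'$ if the box process started from $\psi$ visits $\psi'$ by time $Y^{10}$ with probability at least $e^{-\gamma u}/Y$. We claim that for every $\psi_0\in\cS$ there is a chain $\psi_0\to\psi_1\to\dots\to\psi_m$, with $m\leq|\Omega|$, such that $\psi_m\in\cC$ and all earlier terms are in $\cS$.

Otherwise, let $\cT$ be the set of states which can be reached from $\psi_0$ by chains within $\cS$. No arrow leads from $\cT$ to $\cC\cup(\cS\setminus\cT)$. So, starting in $\cT$, the next visit to $\cS$ at an integer time is in $\cT$ and precedes the hitting of $\cC$, except with probability
\[
2^{-Y}+|\Omega|e^{-\gamma u}/Y\leq Ze^{-\gamma u}/Y.
\]
The mean hitting time of $\cC$ is then at least $Ye^{\gamma u}/Z-1>Z^3e^{\gamma u}$, a contradiction.

\emph{Step 2: following one arrow.} Let $\psi\in\cS$ be present at $z$ at time $0$, and let $\psi\to\psi'$. Put $r=\lfloor(N\wedge t)^\gamma\rfloor$. Choose $\lceil r/Y\rceil^n$ legs $z'$ within distance $nr$ of $z$ such that the cubes $z'+Q$ are disjoint. For each of them and each integer $0\leq j<\lceil t^\gamma\rceil Y^{n+2}$, wait for the first integer time in
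\[
\big[Y^{10}(nr+2j),\ Y^{10}(nr+2j+1)\big]
\]
at which $\psi$ is present at $z'$. Then run a box process from $\psi$ in $z'+Q$ for a time $Y^{10}$. Call this a \emph{trial}. By Proposition~\ref{spread}(b), all trials take place, except with probability $2/Y$.

Different trials use the clocks in disjoint blocks $(z'+Q)\times(i,i+1]$, and the trial to which a block belongs is known at time $i$. We may therefore sample independent clocks for all trials in advance, and insert them block by block when they are called for. There are at least $2^{-n}Y^2e^{\gamma u}$ trials, and each visits $\psi'$ with probability at least $e^{-\gamma u}/Y$. So, except with probability $3/Y$, $\psi'$ is present within distance $nr$ of $z$ at some time before $t^\gamma Y^{n+13}$.

\emph{Step 3.} Run a box process from the zero configuration until it enters $\cS$, and then follow the chain of Step 1. Except with probability $2^{-Y}+3|\Omega|/Y$, this makes $\psi_*$ present before time $t^\gamma Y^{n+14}$, within distance $t^\gamma Y$ of $o$. Proposition~\ref{spread}(b) then brings it to $o$.
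\end{proof}

\section{Case $\E[\ln\rho_0]<0$}

In this section we prove Theorem~\ref{main} and Corollary~\ref{coro}. Write $\Phi=\Phi_N$ and $\Psi=\Psi_N(t)$. Let $\ell$ be the least positive integer with $\ell b(\ell)\geq\ln t$. Then
\begin{equation}\label{ell}
\ell b(\ell)\asymp\ln t\asymp u,\qquad c(\ln t)^{1/(n+1)}\leq\ell\leq1+\ln t.
\end{equation}
In \eqref{Phi} it suffices to consider $r\leq\diam G$, since the expression is constant from there on. For these $r$ the second term is of order $r$. Indeed, the summands are bounded, and for $r\geq1$ a fixed proportion of the ratios $b(j)/b(r)$ stay away from $0$ and $1$. Hence, for $y\in[u,2u]$,
\begin{equation}\label{order}
\Phi(y)\asymp\min_{r\leq\diam G}\Big\{\frac{y}{b(r)}+r\Big\}\asymp\ell ,
\end{equation}
and the minimum in \eqref{Phi} is attained at some $r\leq C\ell$. In particular, $\Psi\asymp\ell$, which gives the last assertion of the theorem. These facts do not use \eqref{red}, and they show that this reduction does not change $\Psi$.

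\subsection{Upper bound on the displacement}

We show that a trap of depth $y=(1+\eps)u$ occurs early enough. For $\lambda\geq\kappa/|G|$, let
\[
F(\lambda)=\sum_{k\geq0}\max\{-\Lambda(\lambda b_k),0\}.
\]
At $\lambda=\kappa/b(r)$, the quantity $\lambda y+F(\lambda)$ is the expression in \eqref{Phi}. The function $F$ is concave between consecutive points $\kappa/b(r)$, and it vanishes for $\lambda\geq\kappa$. Therefore
\begin{equation}\label{dual}
\Phi(y)=\min_{\lambda\geq\kappa/|G|}\{\lambda y+F(\lambda)\},
\end{equation}
and this identity holds for every $y\geq0$.

Take a minimizer $\lambda=\kappa/b(r)$ with $r\leq\diam G$, and put $\mu_k=\Lambda'(\lambda b_k)$. The right derivative at $\lambda$ gives $\sum_{k<sr}\mu_kb_k\leq y$. If $r<\diam G$, the left derivative gives $\sum_{k<s(r+1)}\mu_kb_k\geq y$. If $r=\diam G$, then $\lambda b_k=\kappa$ for all $k\geq sr$. In both cases there is $L\geq sr$ such that $\lambda b_k=\kappa$ for $sr\leq k<L$ and
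\begin{equation}\label{Ldef}
y\leq\sum_{k<L}\mu_kb_k\leq y+\Lambda'(\kappa)b(r).
\end{equation}
By \eqref{order}, $L\leq C(1+r+y/b(r))\leq C\ell$.

Let $\mu=\Lambda'(\kappa)>0$, $w=4s\lceil\ell^{3/4}\rceil$ and $\Delta=\ell^{2/3}$. For large $t$ these data satisfy the assumptions of Proposition~\ref{trap}. Since $b_L=O(u/\ell)$, we have $\Gamma\geq(1+\eps/2)u$. By \eqref{red}, $2t|G|=e^{u+o(u)}$. So if \eqref{shape} holds at some $x\geq0$, then no leg reaches $x+w+L$ by time $2t$, except with probability $t^{-\eps/3}$.

To estimate the probability of \eqref{shape}, tilt the laws of the $w+L$ increments of $V$ exponentially, with the parameters
\[
(\lambda_1,\dots,\lambda_{w+L})=(\kappa,\dots,\kappa,\lambda b_{L-1},\dots,\lambda b_0).
\]
Under the tilted law, $V(x+j)-V(x)$ has mean $U(j)$. By Kolmogorov's inequality, \eqref{shape} then has probability at least $1/2$. Since the $\lambda_i$ are nonincreasing, summation by parts shows that on \eqref{shape} the logarithm of the density of the tilted law is at most
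\[
\sum_i\big(\lambda_i\Lambda'(\lambda_i)-\Lambda(\lambda_i)\big)+\kappa\Delta
\leq\lambda y+F(\lambda)+O(\ell^{3/4}).
\]
Here we used \eqref{Ldef}. By \eqref{dual}, $\Phi(y)\leq(1+\eps)\Phi(u)$. Thus \eqref{shape} has $\P$-probability at least $e^{-(1+2\eps)\Phi(u)}$.

Disjoint intervals are independent, so $[0,e^{(1+3\eps)\Phi(u)}]$ contains such a trap, except with probability $\exp\{-ce^{\eps\Phi(u)}/\ell\}$. In addition, counting the rings at $o$ shows that $S_o\leq4t$ on $[0,2t]$, except with negligible probability. Replacing $\eps$ by $\eps/3$, and recalling that $\Psi\leq\ln t$, we obtain the upper bound in Theorem~\ref{main}.

\subsection{Good environments}

Put $X=\lceil e^{(1-\eps)\Psi}\rceil$ and $M=2\lceil\ell\ln\ell\rceil$. The energy of a cone of height $L$ standing on the level $x$ is
\[
\mathcal E(x,L)=\sum_v\Big(V\big(x+(L-s\,d(v,o))_+\big)-V(x)\Big)=\sum_{k<L}b_k\ln\rho_{x+L-1-k}.
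\]
Define
\[
\Gamma_a=\max\{\mathcal E(x,L):a\leq x<a+M/2,\ 0\leq L\leq M/2\}\geq0.
\]
Let $K_2=-\Lambda(\kappa/2)/\kappa$, and let $K_3$ be a large constant.

\begin{df}
The environment is \emph{$t$-good} if
\begin{gather}
V(x')-V(x)\leq K_3\ell-K_2(x'-x)\quad\text{for }-M\leq x\leq x'\leq X+M,\label{good1}\\
\sum_{a=-M}^{X}t^{\Gamma_a/u}\leq t^{1-\eps/2}.\label{good2}
\end{gather}
\end{df}

\begin{prop}\label{goodp}
For large $t$, the environment is $t$-good with probability at least $1-e^{-\eps\Psi/4}$.
\end{prop}

\begin{proof}
By Chernoff's bound with parameter $\kappa/2$, a given pair violates \eqref{good1} with probability at most $\exp\{-\kappa K_3\ell/2+(x'-x)\Lambda(\kappa/2)/2\}$. Since $\Psi\asymp\ell$, the sum over all pairs is at most $e^{-\Psi}$ when $K_3$ is large.

For $L\geq1$ and $\lambda=\kappa/b_{L-1}$, we have $\E[e^{\lambda\mathcal E(x,L)}]=e^{-F(\lambda)}$. By \eqref{dual}, it follows that $\P[\mathcal E(x,L)\geq y]\leq e^{-\Phi(y)}$. Formula \eqref{dual} also gives $\Phi(\gamma u)\geq\gamma\Phi(u)$ for $\gamma\in[0,1]$. Hence $\P[\Gamma_a\geq\gamma u]\leq M^2e^{-\gamma\Psi}$ for these $\gamma$. With $\gamma_a=\min\{\Gamma_a/u,1\}$, we obtain $\E[e^{\gamma_a\Psi}]\leq1+M^2\Psi$. By Markov's inequality,
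\[
\sum_{a=-M}^Xe^{\gamma_a\Psi}\leq e^{(1-\eps/2)\Psi},
\]
except with probability $e^{-\eps\Psi/3}$. On this event every $\gamma_a$ is less than $1$. Raising the inequality to the power $(\ln t)/\Psi\geq1$ gives \eqref{good2}.
\end{proof}

\subsection{Energy barriers in a box}

Fix a $t$-good environment and $a\in[-M,X]$. We measure heights from $a$ and use the notation of Subsection~\ref{conf}. Let $R=2M\lceil\ln\ell\rceil^{n+2}$. Take $Q=[-R,R]^n$ if $N\geq2R+3$, and $Q=G$ otherwise. In both cases $|Q|\leq Cb(\ell)(\ln\ell)^{C}$, so \eqref{small} follows from \eqref{ell}.

Suppose that $\phi\leq\chi$ in $\Omega$ agree outside $B(y,M)$, and that $\chi_y-\phi_y\geq M/4$. Then $\chi-\phi\geq M/8$ within distance $M/(16s)$ of $y$. By \eqref{good1},
\begin{equation}\label{gain}
H(\chi)-H(\phi)\leq K_3\ell b(M)-K_2\frac M8\,b\Big(\Big\lfloor\frac M{16s}\Big\rfloor\Big)\leq-cMb(M).
\end{equation}
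Let $g_*(v)=(M/2-s\,d(v,o))_+$, and let $\cC$ be the set of $\phi\in\Omega$ which dominate $\Theta_yg_*$ for some $y\in Q$.

\begin{prop}\label{barrier}
Every $\phi\in\Omega$ is joined to $\cC$ by a path in $\Omega$ along which $H\leq H(\phi)+\Gamma_a+Cu/\ln\ell$.
\end{prop}

\begin{proof}
A \emph{small move} is a change of a configuration within $\Omega$ which has supremum norm at most $s$ and does not increase $H$. We first show that finitely many small moves lead to a configuration whose oscillation on some ball $B(y,M)\subset Q$ is at most $\eta=M/(\ln\ell)^{n+2}$.

Suppose that $Q=G$. If $\phi$ is not constant, take a unit shift $\Theta$ with $\Theta\phi\neq\phi$. Then
\[
H(\phi\wedge\Theta\phi)+H(\phi\vee\Theta\phi)=2H(\phi).
\]
So there is a small move which either lowers $H$, or keeps $H$ and increases $\sum_v\phi_v$. Repeating it, we end at a constant configuration.

Suppose now that $Q$ is a cube. We use a discrete form of the method of moving planes~\cite{GNN}. Regard $\phi$ as a function on $\Z^n$ which vanishes outside $Q$. Fix a coordinate $i$. For negative $\alpha\in\frac12\Z$, let $\sigma_\alpha$ be the reflection in the plane $v_i=\alpha$. The two-point rearrangement $\phi^\alpha$ is defined as $\phi\wedge(\phi\circ\sigma_\alpha)$ on $\{v_i\leq\alpha\}$ and as $\phi\vee(\phi\circ\sigma_\alpha)$ on $\{v_i\geq\alpha\}$.

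This function satisfies the rope constraint on each side of the plane. On an edge crossing the plane, the two values are kept or exchanged. Thus $\phi^\alpha$ is a configuration. It vanishes outside $Q$ because $\sigma_\alpha$ maps $Q\cap\{v_i\leq\alpha\}$ into $Q$. Since the values are only permuted, $H(\phi^\alpha)=H(\phi)$.

We have $\phi^\alpha=\phi$ for $\alpha\leq-R$. Let $\alpha<0$ be least with $\phi^\alpha\neq\phi$, if there is such an $\alpha$. For $v_i<\alpha$ we then have
\[
\phi(v)\leq\phi(\sigma_{\alpha-1/2}v)\leq\phi(\sigma_\alpha v)+s .
\]
Hence $\phi\mapsto\phi^\alpha$ is a small move. It strictly decreases $\sum_v\phi_v\|v\|_2^2$. So, after finitely many such moves, $\phi^\alpha=\phi$ for all $i$ and all $\alpha<0$. Then $\phi$ is nondecreasing in each coordinate on $[-R,0]^n$. Consider the $R/(2M)$ consecutive cubes of side $2M$ along the diagonal of $[-R,0]^n$. The oscillations of $\phi$ on them add up to at most $M$, so one of them contains the required ball.

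In either case, let $x$ be the minimum of the new $\phi$ on $B(y,M)$. If $x\geq M/2$, then $\phi\in\cC$. Otherwise consider
\[
\phi^{(L)}=\phi\vee\big(x+L-s\,d(\cdot,y)\big),\qquad0\leq L\leq M/2.
\]
Outside $B(y,M)$ we have $\phi_v\geq x-s(d(v,y)-M)$, so $\phi^{(L)}=\phi$ there. Thus $\phi^{(L)}\in\Omega$ and $\phi^{(0)}=\phi$. Moreover,
\[
H(\phi^{(L)})-H(\phi)\leq\mathcal E(a+x,L)+C\eta b(M)\leq\Gamma_a+Cu/\ln\ell .
\]
By \eqref{gain}, $H(\phi^{(M/2)})<H(\phi)$.

Start the whole procedure again from $\phi^{(M/2)}$. Since $\Omega$ is finite and each round lowers $H$, we eventually reach $\cC$. Finally, join consecutive configurations by means of ($*$). This adds at most $C|Q|\leq Cu/\ln\ell$ to the maximal energy.
\end{proof}

\subsection{Lower bound on the displacement}

Let $\hat\pi$ be the stationary law of the $g_*$-process, and let $\psi_*$ be a state of maximal $\hat\pi$-probability. By reversibility, $p_{Y^6}(\psi_*,\psi_*)\geq\hat\pi(\psi_*)\geq1/|\Omega|$, so $\psi_*$ is stable.

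By \eqref{gibbs} and \eqref{gain} with $\chi=g_*$, we have $\hat\pi(\phi_o=0)\leq Z^2e^{-cMb(M)}$. In equilibrium, the rate of entrance into $\{\phi_o=0\}$ equals the rate of exit, which is at most $\hat\pi(\phi_o=0)$. So the $g_*$-process started from $\psi_*$ visits this set before time $2t$ with probability at most
\[
(1+2t)Z^3e^{-cMb(M)}.
\]
This is negligible, since $Mb(M)\geq\ln\ell\cdot\ln t$. In other words, once $\psi_*$ is present at a leg, that leg stays strictly above the floor for a time $2t$, except with negligible probability.

Apply Propositions \ref{nucl} and \ref{barrier} with $\gamma=\Gamma_a/u+C/\ln\ell$, which is less than $1$ by \eqref{good2}. By translation invariance in $G$ and a union bound over the legs, we obtain the following statement, with
\[
T_a=t^\gamma Y^{n+16}=t^{\Gamma_a/u+o(1)}.
\]
\begin{itemize}
\item[($**$)] Start the process with floor $a$ and ceiling $a+M$ from the constant configuration $a$. Except with negligible probability, all its legs are at least $a+1$ throughout $[T_a,2t]$.
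\end{itemize}
The estimates are uniform in $a$ and in the good environment.

It remains to remove the floors. Take first $a=-M$, and start the layer process from the constant configuration $0$. Then $\psi_*$ is present at every leg. So, except with negligible probability, no leg touches the floor before time $2t$. On this event the floor has no effect, and by monotonicity $S\geq-M$ on $[0,2t]$.

Put $t_{-M}=0$ and $t_{a+1}=t_a+T_a$. If $S\geq a$ throughout $[t_a,2t]$, then on this interval the spider coincides with a process with floor $a$. It therefore dominates the process in ($**$) started at time $t_a$. On the event in ($**$), we get $S\geq a+1$ throughout $[t_{a+1},2t]$. By \eqref{good2}, $t_X\leq t^{1-\eps/2+o(1)}\leq t$. There are at most $2t$ values of $a$. Hence $S\geq X$ throughout $[t,2t]$, except with negligible quenched probability. With Proposition~\ref{goodp}, this completes the proof of Theorem~\ref{main}.\qed

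\begin{proof}[Proof of Corollary~\ref{coro}]
For a fixed finite $G$, \eqref{Phi} gives $\Phi(y)=\kappa y/|G|+O(1)$, and $u=\ln t+O(1)$. For $G=\Z^n$ we have $b(r)\sim2^nr^n/n!$. By Riemann sums, the second term in \eqref{Phi} is asymptotic to $sJ_nr$. The minimizing $r$ tends to infinity with $y$, so
\[
\Phi(y)\sim\min_{r>0}\Big\{\frac{n!\,\kappa y}{2^nr^n}+sJ_nr\Big\}=(n+1)\Big[n!\,\kappa y\Big(\frac{sJ_n}{2n}\Big)^n\Big]^{1/(n+1)}.
\]
Here $u=(n+1)\ln t$, and therefore $\Psi\sim c_n(\ln t)^{1/(n+1)}$. In both cases, apply Theorem~\ref{main} at the times $t=2^i$ and use the Borel--Cantelli lemma.
\end{proof}

\section{Case $\E[\ln\rho_0]=0$}

We now prove Theorem~\ref{rec}. In this section $\ell$ is the least positive integer with $\sqrt\ell\,b(\ell)\geq\ln t$. Then $\ell\asymp\sigma_N(t)$ and $\sqrt\ell\,b(\ell)\asymp\ln t$.

Let $K\geq K_1$. We say that there is an \emph{$r$-slope} at $x\geq0$ if
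\[
|V(x+j)-V(x)-Kj/\sqrt r|<\sqrt r\qquad\text{for }0\leq j\leq8sr.
\]
Slopes on the negative half-line are defined by reflection. Apply Proposition~\ref{trap} with $w=L=4sr$, $\Delta=\sqrt r$ and $\mu=\mu_k=K/\sqrt r$. For large $r$, the probability that some leg crosses a given $r$-slope by time $T$ is at most
\begin{equation}\label{slope}
T|G|\exp\{-K\sqrt r\,b(r)\}.
\end{equation}

For the upper bound, take $r=\ell$, $T=t$ and $K\geq n+2$. By \eqref{red}, the quantity \eqref{slope} tends to zero. By Donsker's theorem, the probability of an $\ell$-slope at a given point is bounded away from zero. Since disjoint intervals are independent, both $[0,A\ell]$ and $[-A\ell,0]$ contain one with probability close to $1$ when $A$ is large. This gives the upper bound.

For the lower bound, let $W_r$ be the event that $|V(j)+Kj/\sqrt r|<\sqrt r$ for all $|j|\leq8sr$. Consider the process with floor $-8sr$ and ceiling
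\[
g(v)=\max\{r-s\,d(v,o),\,-8sr\}.
\]
It has at most $Cb(r)$ mobile legs and at most $Cre^{Cb(r)}$ states. On $W_r$, we have $V(x')-V(x)\leq2\sqrt r$ for $-8sr\leq x\leq x'\leq r$. So, along a path of up jumps from any state to $g$, the energy rises by at most $C\sqrt r\,b(r)$. By Proposition~\ref{hit}, the mean hitting time of $g$ is at most $\exp\{K_4\sqrt r\,b(r)\}$, where $K_4$ does not depend on $K$.

Put $T_r=\exp\{2K_4\sqrt r\,b(r)\}$, and choose $K>2(n+2)K_4$. Use the reduction \eqref{red} with $T_r$ in place of $t$. On $W_r$ there is an $r$-slope immediately to the left of $0$. By \eqref{slope}, with probability tending to $1$ as $r\to\infty$, no leg reaches $-8sr$ before time $T_r$. On this event the spider dominates the above process started from its floor. Hence, on $W_r$, the leg $o$ reaches $r$ before time $T_r$ with probability tending to $1$. Moreover, $T_r\leq t$ for $r\leq c\ell$.

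It remains to find such an $r$. Let $B$ be a two-sided Brownian motion with variance $\E[(\ln\rho_0)^2]$ per unit time, and define $W_r$ for $B$ in the same way. By scaling, its probability is positive and independent of $r$. By Blumenthal's zero--one law, almost surely $W_{2^{-i}}$ occurs for infinitely many $i$. These events are open, so Donsker's theorem applies to their finite unions. Thus, as $t\to\infty$ and then $A\to\infty$, the $\P$-probability that $W_r$ occurs for some integer $r\in[\ell/A,c\ell]$ tends to $1$. This proves the lower bound, and Theorem~\ref{rec}.\qed

\end{document}
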